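\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Zp}{\widehat{\mathbb{Z}}_p}
\newcommand{\fol}{\mathcal{F}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title[Foliations on contractible and aspherical manifolds]{Riemannian foliations on contractible manifolds and singular Riemannian foliations on aspherical manifolds}
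\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every Riemannian foliation on a complete, contractible Riemannian manifold is given by a Riemannian submersion with contractible base and fibers. This settles a problem left open by Florit, Goertsches, Lytchak and T\"oben. We also show that a singular Riemannian foliation on a compact aspherical manifold has no singular leaves, which extends a theorem of Conner and Raymond from group actions to foliations. As an application, compact locally symmetric spaces of noncompact simple Lie groups of higher rank carry only the trivial singular Riemannian foliations, for any Riemannian metric.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Contractible and aspherical manifolds leave little room for compact transformation groups. By Smith theory, a torus acting on a contractible manifold has a fixed point. By work of Conner and Raymond \cite{CR}, a compact, connected Lie group acting effectively on a compact aspherical manifold is a torus, its isotropy groups are finite, and its orbits are $\pi_1$-injective. In the same spirit, Borel and Serre \cite{BS} showed that Euclidean space does not fiber with compact, connected fibers of positive dimension.

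Galaz-Garc\'ia and Radeschi \cite{GR} discovered that a number of theorems on torus actions on simply connected manifolds depend only on the decomposition into orbits. These theorems remain true for singular Riemannian foliations with closed aspherical leaves, which they called \emph{A-foliations}. Their substitute for the action is a fibration, obtained from the Molino bundle, through which a loop space acts on the generic leaf. In this paper we apply their method when the ambient manifold, instead of the leaf, is aspherical. We assume nothing about the curvature or the leaves.

We begin with regular foliations. Recall that a Riemannian foliation is \emph{simple} if its leaves are the fibers of a Riemannian submersion. Florit, Goertsches, Lytchak and T\"oben \cite{FGLT} proved that a Riemannian foliation on a complete, contractible manifold has a closed leaf, and that all leaves are closed provided some closed leaf has finitely generated fundamental group. They obtained simplicity under further topological or geometric hypotheses, and left open whether it holds in general. Our first result shows that it does.

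\begin{theorem}\label{T:A}
Every Riemannian foliation on a complete, contractible Riemannian manifold $M$ is simple. The leaves $L$ and the leaf space $X$ are contractible, and $M\to X$ is isomorphic, as a smooth bundle, to $L\times X\to X$.
\end{theorem}

Passing to the universal cover gives the following consequence.

\begin{corollary}\label{C:B}
The leaves of a Riemannian foliation on a complete, aspherical Riemannian manifold are aspherical and $\pi_1$-injective. If they are closed, then the leaf space is the quotient of a contractible manifold by a discrete group of isometries.
\end{corollary}

Completeness is needed in Theorem~\ref{T:A}, as one sees by restricting an irrational linear flow on $\mathbb{S}^3$ to the complement of a point.

Singular leaves do occur on contractible manifolds, for instance for linear actions on $\RR^n$. On compact manifolds they were ruled out by T\"oben \cite{To} for closed foliations with sections in nonpositive curvature, and by Lytchak \cite{Ly} for all singular Riemannian foliations when the metric has no conjugate points. To our knowledge, it has remained open whether asphericity alone suffices, as it does for group actions. We prove:

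\begin{theorem}\label{T:C}
A singular Riemannian foliation on a compact, aspherical Riemannian manifold has no singular leaves. The closures of its leaves form an A-foliation, which has no singular leaves either.
\end{theorem}

We deduce Theorem~\ref{T:C} from a lower bound on the dimension of the leaves. It holds on a larger class of manifolds, which includes compact manifolds of nonnegative Ricci curvature and bundles with compact, simply connected fiber over compact aspherical manifolds. We write $\cd$ for cohomological dimension over $\QQ$.

\begin{theorem}\label{T:D}
Let $(M,\fol)$ be a closed singular Riemannian foliation on a compact Riemannian manifold. Suppose that $\cd\pi_1(M)<\infty$ and that the universal cover $\tilde M$ has finite-dimensional rational homology. Then the following hold for every leaf $L$:
\begin{enumerate}
\item Each component of the preimage of $L$ in $\tilde M$ has finite-dimensional rational homology.
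\item $\dim L+\codim\fol\geq\cd\pi_1(M)$.
\end{enumerate}
\end{theorem}

Together with the rigidity theorems of Margulis, our results exclude foliations altogether on many manifolds. Nonexistence results of this kind for special metrics can be found in \cite{Ly}.

\begin{corollary}\label{C:E}
Let $M$ be a compact, aspherical Riemannian manifold whose fundamental group is isomorphic to a lattice in a connected, centerless, simple Lie group of real rank at least $2$. Then a singular Riemannian foliation on $M$ consists either of points or of a single leaf.
\end{corollary}

The difficulty in Theorems~\ref{T:A} and~\ref{T:D} is the same: the leaves in $\tilde M$ are not compact, so their homology need not be finitely generated. In both cases we overcome it by comparing top degrees in a spectral sequence, as in \cite{BS} and \cite[Theorem~3.7]{GR}, but with different coefficients.

For Theorem~\ref{T:A} we start, like \cite{FGLT}, from the fact that a leaf closure in the Molino bundle is a loop space. Rational cohomology cannot rule out infinitely generated torsion in its homology. We therefore use the $p$-adic cohomology familiar from the theory of finite loop spaces \cite{DW}, together with a mod $p$ form of Mann's finiteness theorem \cite{Ma} and localization in the style of Quillen \cite{Qu}.

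For Theorem~\ref{T:D} we use Morse theory to control the action of the deck group on the homology of a lifted leaf, and then take coefficients in products of group rings. The topology of leaves in simply connected manifolds was studied from a related point of view in \cite{GH,KR}.

\bigskip
Section~\ref{S:prelim} contains background material. We prove Theorem~\ref{T:A} and Corollary~\ref{C:B} in Section~\ref{S:contr}, and Theorem~\ref{T:D} in Section~\ref{S:lift}. Section~\ref{S:asph} is devoted to Theorem~\ref{T:C} and Corollary~\ref{C:E}. Manifolds are smooth and have no boundary, and foliated manifolds are connected.

\section{Preliminaries}\label{S:prelim}

Here we fix notation and record the facts used later. Our general references are \cite{Mo} for foliations, \cite{Br} for group actions and \cite{Bw} for group cohomology.

\subsection{Singular Riemannian foliations}\label{SS:SRF}
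A \emph{singular Riemannian foliation} $\fol$ on a complete Riemannian manifold $M$ is a partition into connected, injectively immersed submanifolds, the \emph{leaves}, with two properties. Every vector tangent to a leaf extends to a smooth vector field tangent to all leaves, and a geodesic perpendicular to one leaf is perpendicular to every leaf it meets.

Leaves of maximal dimension are \emph{regular} and the others are \emph{singular}. The codimension of a regular leaf is denoted by $\codim\fol$. The regular leaves fill an open, dense set $M_0$, whose complement is a locally finite union of submanifolds of codimension at least $2$. If $M_0=M$, then $\fol$ is a \emph{Riemannian foliation}. We call $\fol$ \emph{closed} if its leaves are closed. By a theorem of Alexandrino and Radeschi \cite{AR}, the leaf closures of any singular Riemannian foliation $\fol$ form a closed singular Riemannian foliation $\overline\fol$.

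Suppose that $M$ is compact and $\fol$ is closed. Then the leaves are equidistant, and $M/\fol$ is a compact Alexandrov space of covering dimension $\codim\fol$. For any leaf $L$, the foot-point projection of a small tube around $L$ restricts to a surjective submersion $L'\to L$ on each leaf $L'$ in the tube. We call the regular leaves without holonomy \emph{generic}. Their union is dense, and they have trivial normal bundle. Up to homotopy, a generic leaf $L_0$ is the fiber of a fibration
\begin{equation}\label{E:Haef}
L_0\longrightarrow M_0\longrightarrow B_0,
\end{equation}
where $B_0$ is Haefliger's classifying space \cite{Hf} of the orbifold $M_0/\fol$ (see \cite[Section~2]{GR}).

\subsection{The Molino bundle}\label{SS:Molino}
We need a version of \eqref{E:Haef} for leaves that are not closed. Let $\fol$ be a transversely oriented Riemannian foliation of codimension $q$ on a complete manifold $M$, and let $G=\mathrm{SO}(q)$. The principal $G$-bundle $\hat M\to M$ of oriented orthonormal transverse frames carries a $G$-invariant foliation $\hat\fol$, whose leaves cover those of $\fol$. Molino's structure theory \cite[Chapters 4 and 5]{Mo}, which applies to complete manifolds (cf.~\cite{FGLT}), gives the following.
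\begin{itemize}
\item The leaf closures of $\hat\fol$ are the fibers $F$ of a $G$-equivariant, locally trivial fibration $\hat M\to W$ onto a smooth $G$-manifold $W$.
\item The restriction of $\hat\fol$ to $F$ is a Lie foliation with dense leaves. It is modeled on a simply connected Lie group of dimension $d=\dim F-\dim\fol$, and the holonomy homomorphism from $\pi_1(F)$ to this group has dense image.
\end{itemize}
Write $Y_G=Y\times_GEG$ for the Borel construction of a $G$-space $Y$, and set $B=W_G$. Since $\hat M_G\simeq M$, there is, up to homotopy, a fibration
\begin{equation}\label{E:Molino}
F\longrightarrow M\longrightarrow B.
\end{equation}
Its pull-back under $W\to B$ is $\hat M\to W$. If a closed subgroup $T\subseteq G$ fixes $w\in W$, we let $\iota_w:BT\to B$ be the induced map.

\begin{lem}\label{L:isotropy}
Suppose that $\pi_1(F)$ is abelian. Then $\pi_1(F)$ surjects onto a dense subgroup of $\RR^d$. For each $w\in W$, the identity component $T=G_w^0$ of the isotropy group is a torus of dimension at most $d$, and $\iota_w:BT\to B$ is injective on $\pi_2$.
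\end{lem}

\begin{proof}
The model group has a dense abelian subgroup, so it is $\RR^d$. On the fiber $F$ over $w$, the foliation $\hat\fol$ is thus the kernel of a closed $1$-form $\omega$ with values in $\RR^d$.

An action field $\xi$ of $G_w$ on $F$ preserves $\hat\fol$. Hence $\omega(\xi)$ is constant along the leaves, and so constant on $F$. A nonzero action field is tangent to the fibers of $\hat M\to M$, and therefore not tangent to $\hat\fol$. Thus $\xi\mapsto\omega(\xi)$ is injective. Since $\omega([\xi,\eta])=-d\omega(\xi,\eta)=0$, the group $T$ is a torus of dimension at most $d$.

Integrating $\omega$ shows that the orbit map $\pi_1(T)\to\pi_1(F)$ is injective. Up to sign, this map is the composition $\pi_2(BT)\to\pi_2(B)\to\pi_1(F)$.
\end{proof}

\subsection{Coefficients and top degrees}\label{SS:coeff}
Let $\Lambda$ be $\QQ$, the field $\FF_p$, or the ring $\Zp$ of $p$-adic integers, and let $K$ be its field of fractions. Set
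\[
h^*_\Lambda(Y)=H^*(Y;\Lambda)\otimes_\Lambda K,\qquad
\tau_\Lambda(Y)=\sup\{\,i: h^i_\Lambda(Y)\neq0\,\}.
\]
For $\Lambda=\Zp$ this differs from cohomology with coefficients in $K$, because it detects subgroups $\ZZ/p^\infty$ of the integral homology.

Suppose that $H^*(Y;\FF_p)$ is finite-dimensional. Then $H^i(Y;\Zp)$ is the inverse limit of the finite groups $H^i(Y;\ZZ/p^j)$, and its reduction mod $p$ embeds in $H^i(Y;\FF_p)$. By Nakayama's lemma for compact modules, $H^*(Y;\Zp)$ is a finitely generated $\Zp$-module, and
\begin{equation}\label{E:ineq}
\tau_{\Zp}(Y)\leq\tau_{\FF_p}(Y).
\end{equation}

Let $Y\to E\to Z$ be a fibration of connected spaces such that $H^*(Y;\Lambda)$ is finitely generated and $\pi_1(Z)$ acts trivially on it. After tensoring with $K$, the Serre spectral sequence has $E_2=h^*_\Lambda(Z)\otimes h^*_\Lambda(Y)$ and converges to $h^*_\Lambda(E)$. In particular, the K\"unneth formula holds for $Y\times Z$. If $\tau_\Lambda(Z)<\infty$, the upper right corner of $E_2$ survives, and so
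\begin{equation}\label{E:corner}
\tau_\Lambda(E)=\tau_\Lambda(Y)+\tau_\Lambda(Z).
\end{equation}

\subsection{Isotropy groups of torus actions}
The next lemma is a version of Mann's theorem \cite{Ma} for a single prime. For a closed subgroup $H$ of a torus, let $H_{(p)}\subseteq H$ be the preimage of the Sylow $p$-subgroup of $H/H^0$.

\begin{lem}\label{L:Mann}
Let a torus $\TT$ act smoothly on a manifold $W$ such that $H^*(W;\FF_p)$ is finite-dimensional. Then only finitely many groups occur as $(\TT_w)_{(p)}$, for $w\in W$.
\end{lem}

\begin{proof}
We use induction on $\dim W$. Since $W$ has finitely many components, we may assume that it is connected. Let $H$ be the kernel of the action. If $\TT_w/H$ has no element of order $p$, then it is finite of order prime to $p$, and $(\TT_w)_{(p)}=H_{(p)}$.

Otherwise $w$ is fixed by one of the finitely many subgroups $C\subseteq\TT/H$ of order $p$. The components of $W^C$ are invariant submanifolds of smaller dimension. By Smith theory \cite[Chapter~III]{Br}, $\dim H^*(W^C;\FF_p)\leq\dim H^*(W;\FF_p)$. Thus there are finitely many components, and the induction hypothesis applies to each.
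\end{proof}

\section{Riemannian foliations on contractible manifolds}\label{S:contr}

\subsection*{Proof of Theorem~\ref{T:A}}
Since $M$ is contractible, $\fol$ is transversely orientable, and we use the notation of Section~\ref{SS:Molino}. The fiber $F$ is connected. By \eqref{E:Molino}, $B$ is simply connected and
\[
F\simeq\Omega B.
\]
In particular, $\pi_1(F)$ is abelian and Lemma~\ref{L:isotropy} applies. Let $s\leq d$ be the largest dimension of an isotropy group of $G$ on $W$. The proof has three steps:
\begin{itemize}
\item[\emph{Step 1:}] $F$ and $W$ have finite-dimensional cohomology over $\QQ$ and over every $\FF_p$.
\item[\emph{Step 2:}] $\tau_\Lambda(F)=s$ for $\Lambda=\QQ$ and for $\Lambda=\Zp$.
\item[\emph{Step 3:}] $\tau_{\FF_p}(F)=s$ for every prime $p$.
\end{itemize}

Let us first derive the theorem from these statements. Choose $w\in W$ such that $T=G_w^0$ has dimension $s$. This torus acts freely on the fiber $F$ over $w$. By \eqref{E:corner}, applied to $T\to F\to F/T$, the manifold $F/T$ is acyclic over every prime field, and hence over $\ZZ$. It follows that $H_1(T;\ZZ)\to H_1(F;\ZZ)=\pi_1(F)$ is onto. Therefore $\RR^d$ has a dense subgroup with $s\leq d$ generators, which forces $d=s=0$.

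Thus $F$ is a leaf of $\hat\fol$. It is acyclic and has abelian fundamental group, so it is contractible. Each $G_w$ is a finite group acting freely on a contractible manifold, so it is trivial. Hence $X=W/G$ is a manifold, and $M=\hat M/G\to X$ is a fiber bundle whose fibers are the leaves of $\fol$, each diffeomorphic to $F$. Since $M$ and $F$ are contractible, so is $X$, and the bundle is trivial. The transverse metric descends to $X$ and makes the projection a Riemannian submersion.

\medskip
\noindent\textit{Proof of Step 1.}
Let $\Lambda$ be a prime field. The Pontryagin product makes $H_*(F;\Lambda)$ a connected, cocommutative Hopf algebra, which vanishes above degree $\dim F$. Any finite subset lies in a finite-dimensional graded subcoalgebra. This subcoalgebra generates a Hopf subalgebra $P$, which is finite-dimensional because the degrees are bounded.

By the Hopf--Borel theorem \cite{Bo}, the dual of $P$ is a tensor product of algebras $\Lambda[x_i]/(x_i^{n_i})$, with $\deg x_i>0$. Considering the top degree, we get $\sum(n_i-1)\leq\dim F$, and so $\dim P=\prod n_i\leq2^{\dim F}$. Therefore $\dim H_*(F;\Lambda)\leq2^{\dim F}$.

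The spectral sequence of \eqref{E:Molino} now shows that $H_*(B;\Lambda)$ is finite-dimensional in each degree. The fibration $G\to W\to B$ gives the same conclusion for $W$, whose homology vanishes above degree $\dim W$.

\medskip
\noindent\textit{Proof of Step 2.}
Let $\Lambda$ be $\QQ$ or $\Zp$. Write $h^*=h^*_\Lambda$, and set
\[
A=h^*(B),\qquad R=h^*(BG).
\]
By Step~1, $h^*(F)$ is a finite-dimensional Hopf algebra in characteristic zero, hence an exterior algebra on generators $x_1,\dots,x_r$ of odd degree. The spectral sequence of \eqref{E:Molino} converges to the cohomology of a point, so Borel's transgression theorem \cite{Bo} gives
\begin{equation}\label{E:poly}
A=K[y_1,\dots,y_r],\qquad\deg y_i=\deg x_i+1.
\end{equation}
It thus suffices to show that $A$ is isomorphic, as a graded algebra, to $h^*(BT)$ for a torus $T$ of dimension $s$. Note that $A$ is a finitely generated $R$-module, by Step~1 and the spectral sequence of $W\to B\to BG$.

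Fix a maximal torus $\TT\subseteq G$. By Lemma~\ref{L:Mann}, there are only finitely many groups $\TT_w^0$, and for each prime $p$ the $p$-part of the order of $\TT_w/\TT_w^0$ is bounded. Every torus $G_w^0$ is conjugate to some $\TT_{w'}^0$. Hence the groups $G_w^0$ fall into finitely many conjugacy classes. Choose one representative of each, say $T_1,\dots,T_l\subseteq\TT$.

\begin{lem}\label{L:nilp}
Let $U\subseteq W$ be open and $G$-invariant. Let $f\in R$ be homogeneous and restrict to zero in $h^*(BG_w^0)$ for all $w\in U$. Then the image of $f$ in $h^*(U_G)$ is nilpotent.
\end{lem}

\begin{proof}
Since $\chi(G/\TT)\neq0$, the transfer shows that $h^*(U_G)\to h^*(U_\TT)$ is injective. We may therefore work with $\TT$. After multiplying $f$ by a nonzero integer, we may regard it as an element of $H^*(B\TT;\Lambda)$.

For $w\in U$, it vanishes in the torsion-free module $H^*(B\TT_w^0;\Lambda)$. Its image in $H^*(B\TT_w;\Lambda)$ is therefore killed by the order of $\TT_w/\TT_w^0$. Up to units of $\Lambda$, these orders take finitely many values. Multiplying $f$ by a further integer, we may assume that it vanishes in $H^*(B\TT_w;\Lambda)$ for all $w\in U$. It then vanishes on the Borel construction of a tube around each $\TT$-orbit in $U$.

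The space $U/\TT$ is metrizable and has finite covering dimension. Hence $U$ is covered by finitely many open sets $U_1,\dots,U_N$, each a disjoint union of invariant open subsets of such tubes. The class $f$ vanishes in every $H^*((U_i)_\TT;\Lambda)$, and so $f^N=0$ in $H^*(U_\TT;\Lambda)$.
\end{proof}

Let $\mathfrak p_i$ be the kernel of $R\to h^*(BT_i)$. Suppose that every $\mathfrak p_i$ contains a homogeneous element with nonzero image in $A$. Their product is nonzero in the domain $A$, but nilpotent by Lemma~\ref{L:nilp}, which is absurd. We may thus assume that $\mathfrak p_1$ maps to zero in $A$. Write $T=T_1=G_w^0$.

The Krull dimension of $A$ is at most that of $R/\mathfrak p_1$, which is $\dim T$. On the other hand, each $h^*(BT_i)$ is a finitely generated module over $R$, hence over $A$, so $\dim T_i\leq\dim A$. It follows that $\dim A=\dim T=s$. Since a proper quotient of the domain $A$ has smaller dimension, the homomorphism
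\[
\rho=\iota_w^*:A\longrightarrow h^*(BT)
\]
is injective.

We now prove that $\rho$ is onto. As $\dim T$ is maximal, $G_y^0=T$ for every $y\in W^T$. By the slice theorem, $S=G\cdot W^T$ is a closed submanifold of $W$, possibly disconnected, and $S\cong G\times_{N_G(T)}W^T$. Let $Y$ be the component of $W^T$ through $w$, and let $Z$ be its stabilizer in $N_G(T)$. Up to homotopy, $Y_Z$ is a component of $S_G$.

Let $g\in Z$, and let $c_g:BT\to BT$ be induced by conjugation. Then $\iota_{gw}\circ c_g\simeq\iota_w$. Also $\iota_{gw}\simeq\iota_w$, since $Y$ is connected. As $B$ is simply connected and $\iota_w$ is injective on $\pi_2$, the element $g$ centralizes $T$. So $T$ is central in $Z$, and every character of $T$ has a positive multiple which extends to $Z$. Therefore $h^*(BZ)\to h^*(BT)$ is onto. This map factors through $h^*(Y_Z)$, and we conclude that $h^*(S_G)\to h^*(BT)$ is onto.

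Identify $R$ with the ring of Weyl-invariant polynomials on the Lie algebra of $\TT$, with coefficients in $K$. For $i>1$, no Weyl translate of $T$ lies in $T_i$. Choose a rational linear form which vanishes on the Lie algebra of $T_i$, but not on that of any Weyl translate of $T$. Let $f\in R$ be the product of all Weyl translates of these forms. Then $f\notin\mathfrak p_1$, and $f\in\mathfrak p_i$ for $i>1$. By Lemma~\ref{L:nilp}, some power $f^N$ vanishes on $(W\setminus S)_G$.

Cover $W$ by $W\setminus S$ and an invariant tubular neighborhood of $S$. The Mayer--Vietoris sequence shows that $f^Nx$ extends to $B$ for every $x\in h^*(S_G)$. Consequently
\[
f^N\cdot h^*(BT)\subseteq\rho(A),
\]
and $\rho(A)$ and $h^*(BT)$ have the same field of fractions. The ring $h^*(BT)$ is integral over $\rho(A)$, which is integrally closed by \eqref{E:poly}. Hence $\rho$ is an isomorphism.

\medskip
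\noindent\textit{Proof of Step 3.}
Since $M$ is contractible, $\hat M\simeq G$. The bundle $F\to\hat M\to W$ is pulled back from the simply connected space $B$, so $\pi_1(W)$ acts trivially on the cohomology of $F$. By \eqref{E:corner},
\[
\tau_{\FF_p}(F)+\tau_{\FF_p}(W)=\dim G=\tau_{\Zp}(F)+\tau_{\Zp}(W).
\]
By Step~1, inequality \eqref{E:ineq} holds for both $F$ and $W$, so it is an equality for both. Step~2 now gives $\tau_{\FF_p}(F)=s$.\hfill$\square$

\subsection*{Proof of Corollary~\ref{C:B}}
By Theorem~\ref{T:A}, the lifted foliation on the universal cover is given by a Riemannian submersion $\tilde M\to X$ with contractible base and fibers. Each leaf in $M$ is the quotient of a fiber by its stabilizer in $\pi_1(M)$, which proves the first assertion.

The group $\pi_1(M)$ acts isometrically on $X$, and its orbit space is the leaf space. If the leaves are closed, then the orbits are closed and countable. The closure of the image of $\pi_1(M)$ in the isometry group of $X$ has the same orbits. Its identity component is therefore trivial, and the image is discrete.\hfill$\square$

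\section{The homology of a lifted leaf}\label{S:lift}

In this section homology has rational coefficients. A $\QQ N$-module is \emph{locally finite} if it is the union of its finite-dimensional submodules. This property passes to submodules and quotients. If the group $N$ is finitely generated, it also passes to extensions, because finite-dimensional $\QQ N$-modules are then finitely presented.

\subsection{A finiteness criterion}
We use the following theorem of Bieri and Eckmann \cite{BE}. Let $N$ be a finitely generated group such that $\Tor_i^{\QQ N}(\Pi,\QQ)=0$ for all $i>0$ and all direct products $\Pi$ of copies of $\QQ N$. Then $\QQ$ has a resolution by finitely generated projective $\QQ N$-modules.

If in addition $\cd N<\infty$, the resolution can be taken of finite length, and we say that $N$ is of \emph{type FP}. In this case $H^*(N;-)$ commutes with direct sums of $\QQ N$-modules, and $\cd N$ is the top degree of $H^*(N;\QQ N)$.

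The second part of the next proposition follows the argument of Gottlieb \cite{Go}.

\begin{prop}\label{P:FP}
Let $\tilde L\to L$ be a connected Galois cover of a compact manifold, with deck group $N$. Suppose that $\cd N<\infty$ and that $H_*(\tilde L)$ is a locally finite $\QQ N$-module.
\begin{enumerate}
\item $H_*(\tilde L)$ is finite-dimensional, $N$ is of type FP, and $\cd N\leq\dim L$.
\item If $\tilde L$ is orientable, then $H^*(N;\QQ N)$ is one-dimensional and concentrated in degree $\cd N$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $H_j=H_j(\tilde L)$, and let $b$ be the largest $j$ with $H_j\neq0$. A triangulation of $L$ gives a finite complex $C$ of finitely generated free $\QQ N$-modules with homology $H_*$. Let $\Pi=\prod_I\QQ N$, with $I\neq\emptyset$. Since $\Pi\otimes_{\QQ N}C=\prod_IC$, there is a spectral sequence
\begin{equation}\label{E:Tor}
E^2_{ij}=\Tor_i^{\QQ N}(\Pi,H_j)\ \Longrightarrow\ \prod\nolimits_IH_{i+j}.
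\end{equation}
Let $a\leq\cd N$ be the largest integer with $\Tor_a(\Pi,\QQ)\neq0$.

If $V$ is a finite-dimensional module, then $\QQ N\otimes V$, with the diagonal action, is free of rank $\dim V$. Hence $\Pi\otimes V\cong\Pi^{\dim V}$, and
\[
\Tor_i(\Pi,V)\cong\Tor_i(\Pi\otimes V,\QQ)\cong\Tor_i(\Pi,\QQ)^{\dim V}.
\]
Passing to direct limits, $\Tor_i(\Pi,-)$ vanishes on locally finite modules for $i>a$. Thus $\Tor_a(\Pi,-)$ is left exact on such modules, and it is nonzero on each nonzero one.

So $E^2_{ab}$ is nonzero and survives in \eqref{E:Tor}. This gives $H_{a+b}\neq0$, that is, $a=0$. By the Bieri--Eckmann criterion, $N$ is of type FP. Moreover, \eqref{E:Tor} collapses, so the natural map $\Pi\otimes_{\QQ N}H_j\to\prod_IH_j$ is onto. Taking $I=H_j$ and lifting the element $(x)_{x\in H_j}$, we see that $H_j$ is finitely generated. Being locally finite, it is finite-dimensional.

Now consider the spectral sequence of the complex $\mathrm{Hom}_{\QQ N}(C,\QQ N)$:
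\[
E_2^{ij}=\Ext^i_{\QQ N}(H_j,\QQ N)\cong H^i(N;\QQ N)^{\dim H_j}\ \Longrightarrow\ H^{i+j}_c(\tilde L).
\]
Let $e=\cd N$, and let $e'$ be the lowest degree in which $H^*(N;\QQ N)$ is nonzero. The corners $(e',0)$ and $(e,b)$ survive. Hence the lowest and highest degrees of $H_c^*(\tilde L)$ are $e'$ and $e+b$. In particular $e\leq\dim L$, which completes the proof of (1).

If $\tilde L$ is orientable, Poincar\'e duality shows that these degrees are $\dim L-b$ and $\dim L$, and that the top group is $\QQ$. Therefore $e'=e$ and $H^e(N;\QQ N)\cong\QQ$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:D}}
Let $\Gamma=\pi_1(M)$. For a leaf $L$, let $\tilde L\subseteq\tilde M$ be a component of its preimage, and let $\Gamma_L\subseteq\Gamma$ be the stabilizer of $\tilde L$. Up to conjugacy, $\Gamma_L$ is the image of $\pi_1(L)$. It is finitely generated, and $\cd\Gamma_L\leq\cd\Gamma<\infty$.

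\medskip
\noindent\textit{Proof of part (1).}
By Proposition~\ref{P:FP}, it is enough to show that $H_*(\tilde L)$ is a locally finite $\QQ\Gamma_L$-module.

Let $P$ be the space of $H^1$ paths $[0,1]\to\tilde M$ starting in $\tilde L$. The initial point map $P\to\tilde L$ is $\Gamma_L$-equivariant and a homotopy equivalence. The endpoint map $P\to\tilde M$ is an equivariant fibration, with fibers $P_x$. Since $\tilde M$ is simply connected, transport along paths identifies all the spaces $H_*(P_x)$ with one $\QQ\Gamma_L$-module $\mathcal H$. The Serre spectral sequence is a spectral sequence of $\QQ\Gamma_L$-modules
\[
H_*(\tilde M)\otimes\mathcal H\ \Longrightarrow\ H_*(\tilde L).
\]
As $H_*(\tilde M)$ is finite-dimensional, we only need to prove that $\mathcal H$ is locally finite.

Let $\mathcal C\subseteq[0,\infty)$ be the set of lengths of geodesic segments in $M$ which meet $L$ perpendicularly at both endpoints, constant segments included. It is closed, because $L$ is compact. It has measure zero, by Sard's theorem applied to the energy on the finite-dimensional manifolds of broken geodesics from $L$ to $L$. Hence there are arbitrarily large $c$ for which some interval $[c,c+\epsilon]$ misses $\mathcal C$. Fix such $c$ and $\epsilon>0$.

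For $x\in\tilde L$, let $P^c_x=\{\gamma\in P_x:\int|\gamma'|^2\leq c^2\}$, and let $V_c(x)\subseteq\mathcal H$ be the image of $H_*(P_x^c)$. A critical point of the energy on $P_x$ is a geodesic perpendicular to $\tilde L$ at its initial point. Since $L$ is a leaf, this geodesic is also perpendicular to $\tilde L$ at $x$, and so its length lies in $\mathcal C$. By Morse theory, $P_x^c$ has the homotopy type of a finite complex and is a deformation retract of $P_x^{c+\epsilon}$. Thus $V_c(x)$ is finite-dimensional and equal to $V_{c+\epsilon}(x)$.

Let $x,y\in\tilde L$ be at distance at most $\epsilon$. Append to each path in $P_x^c$ a fixed minimal geodesic from $x$ to $y$, dividing $[0,1]$ in the ratio $c:\epsilon$. This maps $P_x^c$ into $P_y^{c+\epsilon}$ and induces the identity of $\mathcal H$. Therefore
\[
V_c(x)\subseteq V_{c+\epsilon}(y)=V_c(y).
\]
By symmetry and the connectedness of $\tilde L$, the space $V_c(x)$ does not depend on $x\in\tilde L$. Since $gV_c(x)=V_c(gx)$ for $g\in\Gamma_L$, it is a submodule. These submodules exhaust $\mathcal H$ as $c\to\infty$.

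\medskip
\noindent\textit{Proof of part (2).}
Let $L_0$ be a generic leaf and set $N=\Gamma_{L_0}$. By \eqref{E:Haef}, the image of $\pi_1(L_0)$ in $\pi_1(M_0)$ is the kernel of $\pi_1(M_0)\to\pi_1(B_0)$. As $\pi_1(M_0)\to\Gamma$ is onto, $N$ is normal in $\Gamma$ and independent of $L_0$. Set $Q=\Gamma/N$.

A small tube around any leaf $L$ contains a generic leaf, which fibers over $L$ with compact fibers. Hence $N$ is a subgroup of finite index in $\Gamma_L$. Write $m=\cd\Gamma$ and $e=\cd N$. By Proposition~\ref{P:FP}(1),
\[
e\leq\cd\Gamma_L\leq\dim L.
\]
It remains to show that $m-e\leq\codim\fol$.

The manifold $\tilde M$ is orientable. So is $\tilde L_0$, since its normal bundle is trivial. Thus Proposition~\ref{P:FP}(2) applies to both $\Gamma$ and $N$. Decomposing $\QQ\Gamma$ according to the cosets of $N$, we find that $H^j(N;\QQ\Gamma)$ vanishes for $j\neq e$ and is a free $\QQ Q$-module of rank one for $j=e$. The Lyndon--Hochschild--Serre spectral sequence gives
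\[
H^i(Q;\QQ Q)\cong H^{i+e}(\Gamma;\QQ\Gamma),
\]
and this group is nonzero exactly when $i=m-e$.

Let $M'=\tilde M/N$. Since $N$ is of type FP and $H_*(\tilde M)$ is finite-dimensional, $H_*(M')$ is finite-dimensional. Hence each $H^j(M';\QQ Q)=H^j(M')\otimes\QQ Q$ is a free $\QQ Q$-module of finite rank. The spectral sequence of $M'\to M\to BQ$ with coefficients in $\QQ Q$ is therefore concentrated in the column $m-e$. In particular,
\begin{equation}\label{E:infl}
H^{m-e}(BQ;\QQ Q)\longrightarrow H^{m-e}(M;\QQ Q)\quad\text{is nonzero.}
\end{equation}

Cover $M$ by finitely many saturated open sets, each contained in a tube around a leaf, so that no point lies in more than $\codim\fol+1$ of them. This is possible because $M/\fol$ has covering dimension $\codim\fol$. The components of their preimages form a $Q$-invariant cover of $M'$. Each component has finite stabilizer, since the groups $\Gamma_L/N$ are finite. The nerve $\mathcal N$ of this cover is thus a $Q$-complex of dimension at most $\codim\fol$, with finite stabilizers.

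An invariant partition of unity gives an equivariant map $M'\to\mathcal N$, so \eqref{E:infl} factors through $H^{m-e}(\mathcal N\times_QEQ;\QQ Q)$. The rational chain complex of $\mathcal N$ consists of projective $\QQ Q$-modules. Hence this group vanishes unless $m-e\leq\dim\mathcal N\leq\codim\fol$.\hfill$\square$

\section{Singular Riemannian foliations on aspherical manifolds}\label{S:asph}

\subsection{Proof of Theorem~\ref{T:C}}
Let $\fol$ be a singular Riemannian foliation on a compact, aspherical manifold $M$. Then $\cd\pi_1(M)=\dim M$. By Theorem~\ref{T:D}, every leaf of $\overline\fol$ has dimension at least $\dim M-\codim\overline\fol$, so $\overline\fol$ has no singular leaves. By Corollary~\ref{C:B}, it is an A-foliation.

We now turn to $\fol$. The dimension of the leaf $L_x$ through $x$ is lower semicontinuous in $x$. Since the leaf closures partition $M$, two leaves in the same closure are each contained in the closure of the other. They therefore have the same dimension.

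Fix $x\in M$ and a small open neighborhood $D$ of $x$ in $L_x$. Let $y=\exp_xv$, where $v$ is a short vector perpendicular to $\overline{L_x}$. The foot-point projection $\overline{L_y}\to\overline{L_x}$ is a submersion between manifolds of the same dimension, hence a local diffeomorphism. The points of $L_y$ near $y$ are at distance $|v|$ from $D$, by the local equidistance of the leaves of $\fol$. They are also at distance $|v|$ from $\overline{L_x}$, so their foot points lie in $D$. It follows that $\dim L_y\leq\dim L_x$.

Every leaf closure sufficiently near $\overline{L_x}$ contains such a point $y$. Thus all leaves passing near $x$ have dimension at most $\dim L_x$. As the regular leaves are dense, $L_x$ is regular.\hfill$\square$

\subsection{Proof of Corollary~\ref{C:E}}
We use two theorems of Margulis on $\Gamma=\pi_1(M)$ and its subgroups of finite index \cite{Mg} (see also \cite[Chapters 16 and 17]{WM}). By the normal subgroup theorem, a normal subgroup is trivial or has finite index. By superrigidity, the image of a finite-dimensional real representation is discrete or relatively compact.

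Let $\fol$ be a singular Riemannian foliation on $M$. By Theorem~\ref{T:C}, Corollary~\ref{C:B} and \eqref{E:Haef}, a generic leaf of $\overline\fol$ is a compact aspherical manifold whose fundamental group is a normal subgroup of $\Gamma$. If this subgroup is trivial, the leaves are points. Otherwise it has finite index, and comparing cohomological dimensions shows that the leaf is $M$. We may therefore assume that all leaves of $\fol$ are dense.

By Theorems~\ref{T:C} and~\ref{T:A}, the lifted foliation has a contractible Riemannian manifold $X$ as its leaf space. The group $\Gamma$ acts isometrically on $X$ with dense orbits. The closure $H$ of its image acts transitively with compact isotropy groups, so it has finitely many components. After passing to a subgroup of finite index in $\Gamma$, we may assume that $H$ is connected.

The image of $\Gamma$ under the adjoint representation of $H$ is dense in $\Ad(H)$. By superrigidity, $\Ad(H)$ is trivial or relatively compact. Hence $H$ is the product of a compact group and a vector group. The vector group is trivial, because $\Gamma$ has finite abelianization. Thus $X$ is a compact, contractible manifold, that is, a point, and $\fol$ has a single leaf.\hfill$\square$

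\end{document}
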